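\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\e{\varepsilon}
\newcommand\dd{\,{\rm d}}
\newcommand\K{\mathcal{K}}

\title{A Short Proof of the Hamilton-Jacobi Limit\\ for a Subdiffusion Jump-Renewal Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walker whose waiting times have infinite mean keeps a long memory of its past. Calvez, Gabriel and Mateos Gonz\'alez proved that its age-structured description nevertheless reduces, in the hyperbolic scaling, to a local Hamilton-Jacobi equation. We give a short, self-contained proof of their theorem in any dimension. The inequality $1+a+b\le(1+a)(1+b)$, applied to the whole memory integral, shows that the phase is almost non-increasing in time. Both viscosity inequalities then follow from Fatou's lemma. The semi-concavity assumption of the original theorem is not needed.
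\end{abstract}

\section{Introduction}

\subsection{Model description}

Continuous time random walks~\cite{MW} with heavy-tailed waiting times are a common model for the slow motion of molecules in crowded media. They become Markovian once the time $a$ elapsed since the last jump is added to the state of the walker~\cite{VR}. The density $n(t,x,a)$ of walkers then solves, for $t>0$, $x\in\RR^d$ and $a>0$,
\begin{equation}\label{eq_n}
\left\{
\begin{aligned}
&\partial_t n+\partial_a n+\beta(a)n=0,\\
&n(t,x,0)=\int_0^\infty\!\!\int_{\RR^d}\beta(a)\,\omega(z)\,n(t,x-z,a)\dd z\dd a .
\end{aligned}
\right.
\end{equation}
We take the coefficients of Calvez, Gabriel and Mateos Gonz\'alez~\cite{CGM}.

\begin{hyp}[Jump kernel and jump rate]\label{hyp_coef}
For some $\sigma>0$ and $0<\mu<1$,
\[
\omega(z)=\frac{1}{(2\pi\sigma^2)^{d/2}}\exp\Big(-\frac{|z|^2}{2\sigma^2}\Big),\qquad \beta(a)=\frac{\mu}{1+a}.
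\]
\end{hyp}

The waiting times have the probability density
\[
\Phi(a)=\beta(a)\exp\Big(-\int_0^a\beta\Big)=\frac{\mu}{(1+a)^{1+\mu}} .
\]

\subsection{Hyperbolic limit and the Hamilton-Jacobi equation}

For $0<\e<1$, let $n_\e(t,x,a)=n(t/\e,x/\e,a)$. Its initial value is written $n_\e^0=e^{-\phi_\e^0/\e}$ and vanishes for $a>1$. As in~\cite{CGM}, we study the boundary value and its Hopf-Cole transform:
\[
u_\e(t,x)=n_\e(t,x,0),\qquad \psi_\e=-\e\ln u_\e .
\]
Integration along characteristics turns~\eqref{eq_n} into the renewal equation
\begin{equation}\label{eq_renewal}
u_\e=\K_\e u_\e+S_\e\qquad\text{on }[0,\infty)\times\RR^d,
\end{equation}
where
\begin{align}
\K_\e u(t,x)&=\int_0^{t/\e}\!\!\int_{\RR^d}\Phi(a)\,\omega(z)\,u(t-\e a,x-\e z)\dd z\dd a,\label{eq_K}\\
S_\e(t,x)&=\int_0^1\!\!\int_{\RR^d}\Phi(a+t/\e)\,\omega(z)\,(1+a)^\mu\,n_\e^0(x-\e z,a)\dd z\dd a.\label{eq_S}
\end{align}
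The initial density will be bounded, and $u_\e$ is understood as the unique solution of~\eqref{eq_renewal} that is bounded on each strip $[0,T]\times\RR^d$; see Subsection~\ref{ss_bound}.

Dividing~\eqref{eq_renewal} by $u_\e$ and letting $\e\to0$ formally, one finds
\begin{equation}\label{eq_implicit}
\Lambda(\partial_t\psi_0,\nabla_x\psi_0)=1,\qquad
\Lambda(q,p)=\int_0^\infty\!\!\int_{\RR^d}\Phi(a)\,\omega(z)\,e^{aq+z\cdot p}\dd z\dd a\in(0,\infty].
\end{equation}
A continuous function $\psi_0$ is a viscosity subsolution (resp.\ supersolution) of~\eqref{eq_implicit} if, for each $\Psi\in C^1$, one has $\Lambda(\partial_t\Psi,\nabla_x\Psi)\le1$ (resp.\ $\ge1$) at every local maximum (resp.\ minimum) point of $\psi_0-\Psi$ with $t>0$. We check in Section~\ref{sec_H} that these are exactly the viscosity sub- and supersolutions of
\begin{equation}\label{eq_HJ}
\partial_t\psi_0+H(\nabla_x\psi_0)=0,\qquad H(p)=\hat\Phi^{-1}\Big(\frac1{m(p)}\Big),
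\end{equation}
where $\hat\Phi(h)=\int_0^\infty\Phi(a)e^{-ah}\dd a$ and $m(p)=\int_{\RR^d}\omega(z)e^{z\cdot p}\dd z$.

The following classical result~\cite{CL,Ishii} is the only one we need from viscosity theory. Its usual proof is recalled in Appendix~\ref{app_unique}.

\begin{thm}[Uniqueness]\label{thm_unique}
Let $H(x,p)$ be uniformly continuous on $\RR^d\times\{|p|\le R\}$ for each $R$; this holds if $H$ is a continuous function of $p$ alone. Two Lipschitz continuous viscosity solutions of $\partial_tf+H(x,\nabla_xf)=0$ on $[0,T]\times\RR^d$ that agree at $t=0$ are equal.
\end{thm}

\subsection{Main hypotheses and results}

\begin{hyp}[Initial condition]\label{hyp_IC}
We have $\phi_\e^0(x,a)=v_\e(x)+\e\eta_\e(x,a)$ for $a\in[0,1]$, and $\phi_\e^0(x,a)=+\infty$ for $a>1$. Moreover, with bounds independent of $\e$:
\begin{enumerate}
\item $v_\e$ is bounded below;
\item $\eta_\e$ is measurable and bounded;
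\item $\phi_\e^0(\cdot,a)$ is $C_L$-Lipschitz continuous for every $a\in[0,1]$;
\item $v_\e\to v$ locally uniformly as $\e\to0$.
\end{enumerate}
\end{hyp}

\begin{thm}\label{thm_main}
Assume Hypotheses~\ref{hyp_coef} and~\ref{hyp_IC}. Equation~\eqref{eq_implicit} has exactly one viscosity solution $\psi_0$ with initial value $v$ that is bounded below and Lipschitz continuous. As $\e\to0$, $\psi_\e$ converges to $\psi_0$ locally uniformly on $[0,\infty)\times\RR^d$.
\end{thm}

\begin{rem}[Relation to the original statement]
This is Theorem~2 of~\cite{CGM} with one assumption removed: there, $\phi_\e^0$ is also required to be uniformly semi-concave in $x$.
\end{rem}

\subsection{Organization of the article}

Section~\ref{sec_H} relates the two forms of the limiting equation. Section~\ref{sec_bounds} gives the estimates on $\psi_\e$, and Section~\ref{sec_visc} completes the proof of Theorem~\ref{thm_main}. The Appendix compares the argument with the original one and extends it to a space-dependent exponent.

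The closest earlier work is~\cite{CGM}, which contains the only proof of the theorem known to us. We keep its outline, compactness followed by the viscosity inequalities, which is in the tradition of~\cite{ES,BS}. The proofs of the estimates and the treatment of the memory are different. A related Hamilton-Jacobi limit, for a population structured by age and trait, is studied in~\cite{NPT}. The recent papers~\cite{BGLQ,PT} treat~\eqref{eq_n} in another scaling, which leads to a time-fractional equation.

\section{Properties of the Hamiltonian}\label{sec_H}

\begin{prop}\label{prop_H}
The Hamiltonian $H$ is well defined, continuous and non-negative. Moreover, $\Lambda(q,p)-1$ has the same sign as $q+H(p)$.
\end{prop}

\begin{proof}
The function $m$ is continuous, and $m\ge1$ by Jensen's inequality since $\omega$ is centred. The function $\hat\Phi$ is a decreasing homeomorphism from $[0,\infty)$ onto $(0,1]$. This proves the first assertion. If $q\le0$, then $\Lambda(q,p)=\hat\Phi(-q)/\hat\Phi(H(p))$ and the second assertion follows. If $q>0$, then $\Lambda(q,p)=\infty$ and $q+H(p)>0$.
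\end{proof}

\section{Uniform local boundedness and Lipschitz continuity of $\psi_\e$}\label{sec_bounds}

We write $C$ for positive constants independent of $\e$, $t$ and $x$, and we set
\[
M=\int_{\RR^d}\omega(z)e^{C_L|z|}\dd z<\infty .
\]

\begin{thm}\label{thm_bounds}
Under Hypotheses~\ref{hyp_coef} and~\ref{hyp_IC}, for all $t,h\ge0$ and $x,y\in\RR^d$,
\begin{gather}
\psi_\e(t,x)\ge\inf\phi_\e^0-\mu\e\ln(1+t/\e),\qquad |\psi_\e(0,x)-v_\e(x)|\le C\e,\label{eq_b0}\\
|\psi_\e(t,x+y)-\psi_\e(t,x)|\le C_L|y|,\label{eq_bx}\\
-\mu Mh\le\psi_\e(t+h,x)-\psi_\e(t,x)\le(1+\mu)\,\e\ln(1+h/\e).\label{eq_bt}
\end{gather}
\end{thm}

The right-hand side of~\eqref{eq_bt} will be used twice. It is at most $2h$, which gives compactness. It also tends to $0$ with $\e$, which makes every limit non-increasing in time.

\subsection{Lower bound and initial value}\label{ss_bound}

On bounded Borel functions on $[0,T]\times\RR^d$, the operator $\K_\e$ preserves positivity and has norm at most $\int_0^{T/\e}\Phi=1-(1+T/\e)^{-\mu}<1$. Moreover, $0<S_\e\le\sup n_\e^0$. So~\eqref{eq_renewal} has a unique bounded solution on this strip, namely
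\begin{equation}\label{eq_series}
u_\e=\sum_{k\ge0}\K_\e^kS_\e,\qquad\text{and}\qquad 0<u_\e\le(1+T/\e)^\mu\sup n_\e^0 .
\end{equation}
Taking $T=t$ gives the first bound in~\eqref{eq_b0}. At $t=0$,
\[
u_\e(0,x)=S_\e(0,x)=\int_0^1\!\!\int_{\RR^d}\beta(a)\,\omega(z)\,e^{-\phi_\e^0(x-\e z,a)/\e}\dd z\dd a .
\]
Since $|\phi_\e^0(x-\e z,a)-v_\e(x)|\le\e(C_L|z|+\|\eta_\e\|_\infty)$ and $M<\infty$, the quantity $u_\e(0,x)e^{v_\e(x)/\e}$ lies between two positive constants. This is the second bound in~\eqref{eq_b0}.

\subsection{Lipschitz continuity in $x$}

The inequality $f(x+y)\le e^{C_L|y|/\e}f(x)$ holds for $f=n_\e^0(\cdot,a)$, hence for $f=S_\e(t,\cdot)$. The operator $\K_\e$ preserves it, because it is positive and commutes with translations in $x$. By~\eqref{eq_series} it holds for $f=u_\e(t,\cdot)$, which proves~\eqref{eq_bx}.

\subsection{Lipschitz continuity and almost monotonicity in $t$}\label{ss_time}

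Fix $x$. We regard a walker of initial age $a$ as having landed at time $-\e a$, and set
\begin{align*}
g(s)&=\int_{\RR^d}\omega(z)\,u_\e(s,x-\e z)\dd z&&\text{for }s\ge0,\\
g(-\e a)&=(1+a)^\mu\int_{\RR^d}\omega(z)\,n_\e^0(x-\e z,a)\dd z&&\text{for }0<a\le1.
\end{align*}
Then $g\ge0$, and $g(s)\le Mu_\e(s,x)$ for $s\ge0$ by~\eqref{eq_bx}. The two terms in~\eqref{eq_renewal} merge into
\begin{equation}\label{eq_memory}
u_\e(t,x)=\frac1\e\int_{-\e}^t\Phi\Big(\frac{t-s}\e\Big)g(s)\dd s .
\end{equation}
Since $1+a\le1+a+b\le(1+a)(1+b)$ for $a,b\ge0$, we have
\begin{equation}\label{eq_key}
(1+b)^{-1-\mu}\,\Phi(a)\le\Phi(a+b)\le\Phi(a).
\end{equation}
Write~\eqref{eq_memory} at time $t+h$. On $[-\e,t]$ use~\eqref{eq_key} with $a=(t-s)/\e$ and $b=h/\e$. On $[t,t+h]$ use $0\le\Phi\le\mu$. This gives
\[
(1+h/\e)^{-1-\mu}\,u_\e(t,x)\le u_\e(t+h,x)\le u_\e(t,x)+\frac{\mu M}\e\int_t^{t+h}u_\e(s,x)\dd s .
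\]
By Gr\"onwall's lemma, the second inequality implies $u_\e(t+h,x)\le e^{\mu Mh/\e}u_\e(t,x)$. Taking logarithms proves~\eqref{eq_bt} and completes the proof of Theorem~\ref{thm_bounds}.\qed

\section{Viscosity limit procedure}\label{sec_visc}

By Theorem~\ref{thm_bounds}, the functions $\psi_\e$ are uniformly Lipschitz continuous and $\psi_\e(0,\cdot)\to v$. By the Arzel\`a-Ascoli theorem, any sequence $\e\to0$ has a subsequence along which $\psi_\e\to\psi_0$ locally uniformly on $[0,\infty)\times\RR^d$. We work along such a subsequence. The limit is Lipschitz continuous and has initial value $v$. It is bounded below by~\eqref{eq_b0}, and it is \emph{non-increasing in time} by~\eqref{eq_bt}.

Let $\Psi\in C^1$, and let $\psi_0-\Psi$ have a local maximum (resp.\ minimum) at $(t_0,x_0)$, with $t_0>0$. Put
\[
q=\partial_t\Psi(t_0,x_0),\qquad p=\nabla_x\Psi(t_0,x_0).
\]
After adding $\pm|(t,x)-(t_0,x_0)|^2$ to $\Psi$, we may assume that $(t_0,x_0)$ is the only maximiser (resp.\ minimiser) over a closed ball $B$ with centre $(t_0,x_0)$ and radius $2r<t_0$. Let $(t_\e,x_\e)$ maximise (resp.\ minimise) $\psi_\e-\Psi$ over $B$. By uniform convergence, $(t_\e,x_\e)\to(t_0,x_0)$.

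Dividing~\eqref{eq_renewal} by $u_\e$ at $(t_\e,x_\e)$, we get
\begin{equation}\label{eq_one}
1=\int_0^\infty\!\!\int_{\RR^d}\Phi(a)\,\omega(z)\,E_\e(a,z)\dd z\dd a+\mathfrak B_\e,\qquad
\mathfrak B_\e=\frac{S_\e(t_\e,x_\e)}{u_\e(t_\e,x_\e)}\ge0,
\end{equation}
where $E_\e(a,z)=0$ for $a>t_\e/\e$, and otherwise
\[
E_\e(a,z)=\exp\Big(\frac{\psi_\e(t_\e,x_\e)-\psi_\e(t_\e-\e a,x_\e-\e z)}{\e}\Big).
\]
Fix $(a,z)$. For small $\e$, the point $(t_\e-\e a,x_\e-\e z)$ belongs to $B$. The quotient in the exponential is then at least (resp.\ at most) the same quotient for $\Psi$, which tends to $aq+z\cdot p$. Hence, pointwise,
\begin{equation}\label{eq_pointwise}
\liminf_{\e\to0}E_\e\ge e^{aq+z\cdot p}\ \text{ at a maximum},\qquad
\limsup_{\e\to0}E_\e\le e^{aq+z\cdot p}\ \text{ at a minimum}.
\end{equation}

\subsection{Viscosity subsolution}

\begin{prop}\label{prop_sub}
The limit $\psi_0$ is a viscosity subsolution of~\eqref{eq_implicit}.
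\end{prop}

\begin{proof}
At a maximum, drop $\mathfrak B_\e$ from~\eqref{eq_one}. Fatou's lemma and~\eqref{eq_pointwise} give $\Lambda(q,p)\le1$.
\end{proof}

\subsection{Viscosity supersolution}

\begin{prop}\label{prop_super}
The limit $\psi_0$ is a viscosity supersolution of~\eqref{eq_implicit}.
\end{prop}

\begin{proof}
Consider a minimum. If $q\ge0$, then $\Lambda(q,p)\ge m(p)\ge1$. So assume $q<0$, and choose $B$ small enough that $\partial_t\Psi<0$ on $B$.

\paragraph*{Step 1: Comparison with the whole past.}
We claim that, for small $\e$,
\begin{equation}\label{eq_past}
\psi_\e(t_\e,x_\e)\le\psi_\e(s,x_\e)\qquad\text{for all }s\in[0,t_\e].
\end{equation}
For small $\e$, the segment $[t_0-r,t_\e]\times\{x_\e\}$ lies in $B$. For $s\in[t_0-r,t_\e]$, the minimum property therefore gives
\[
\psi_\e(s,x_\e)-\psi_\e(t_\e,x_\e)\ge\Psi(s,x_\e)-\Psi(t_\e,x_\e)\ge0 .
\]
For $s\in[0,t_0-r]$, the left-hand side converges, uniformly in $s$, to $\psi_0(s,x_0)-\psi_0(t_0,x_0)$. Since $\psi_0$ is non-increasing in time,
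\[
\psi_0(s,x_0)-\psi_0(t_0,x_0)\ge\psi_0(t_0-r,x_0)-\psi_0(t_0,x_0)\ge\Psi(t_0-r,x_0)-\Psi(t_0,x_0)>0 .
\]
This positive lower bound does not depend on $s$, so~\eqref{eq_past} follows.

\paragraph*{Step 2: Conclusion of the proof.}
By~\eqref{eq_past} with $s=t_\e-\e a$ and by~\eqref{eq_bx},
\[
E_\e(a,z)\le e^{C_L|z|},
\]
and this bound is integrable against $\Phi(a)\omega(z)$.

Next, $\Phi(a+t/\e)\le(2\e/t)\,\Phi(a)$ for $a\in[0,1]$ and $t>0$. Inserting this in~\eqref{eq_S} and using~\eqref{eq_past} with $s=0$, we find
\[
S_\e(t_\e,x_\e)\le\frac{2\e}{t_\e}\,S_\e(0,x_\e)=\frac{2\e}{t_\e}\,u_\e(0,x_\e)\le\frac{2\e}{t_\e}\,u_\e(t_\e,x_\e).
\]
Thus $\mathfrak B_\e\to0$. The reverse Fatou lemma in~\eqref{eq_one} and~\eqref{eq_pointwise} now give $1\le\Lambda(q,p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Propositions~\ref{prop_sub} and~\ref{prop_super}, every sequence $\e\to0$ has a subsequence along which $\psi_\e$ converges locally uniformly to a bounded below, Lipschitz continuous viscosity solution with initial value $v$. By Proposition~\ref{prop_H} and Theorem~\ref{thm_unique}, there is only one such solution. Hence the whole family converges to it.
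\end{proof}

The same proof covers the exponentially decaying kernels of~\cite[Corollary~13]{CGM}, with no symmetry assumption and no margin in the exponent.

\begin{cor}
Theorem~\ref{thm_main} holds for any centred probability density $\omega$ with $M<\infty$, uniqueness being understood among Lipschitz functions that are $C_L$-Lipschitz in $x$.
\end{cor}

\begin{proof}
Proposition~\ref{prop_H} holds for $|p|\le C_L$. The spatial gradient of a test function lies in this ball wherever it touches a function that is $C_L$-Lipschitz in $x$. So Theorem~\ref{thm_unique} applies, with any continuous extension of $H$ to $\RR^d$. The rest of the proof uses only that $\omega$ is centred and that $M<\infty$.
\end{proof}

\section{Appendix}

\subsection{Main ideas and comparison with earlier work}

Several ingredients come from~\cite{CGM}: the reduction to the boundary value, the identity~\eqref{eq_one}, the subsolution argument, and the distinction of cases according to the sign of $q$. Bounds on $\Phi(a+b)/\Phi(a)$ also appear there, in Lemma~8, where they are applied to the contribution of the initial data. Three changes shorten the proof.

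\begin{enumerate}
\item A logarithmic upper bound on time increments is obtained in~\cite[Lemmas~9 and~10]{CGM} by differentiating the equation twice in space, propagating semi-concavity, and applying a maximum principle in time. Here it comes from applying~\eqref{eq_key} to the whole integral~\eqref{eq_memory}. This uses only $g\ge0$, so no regularity in space is involved.

\item The Lipschitz bounds are obtained in~\cite[Section~3]{CGM} by truncating the data and studying almost extremal difference quotients of the nonlinear equation. Here they follow from the positivity of the linear equation and from Gr\"onwall's lemma.

\item The supersolution proof in~\cite[Section~4.2]{CGM} estimates $\mathfrak B_\e$ at all points, then treats three regions of the memory integral separately. Here the single inequality~\eqref{eq_past}, needed only at the contact point, controls all four terms.
\end{enumerate}

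One could also approach Theorem~\ref{thm_main} through large deviation principles for renewal-reward processes~\cite{LMZ,Zamparo}, followed by Varadhan's lemma and the Hopf-Lax formula. Those principles are substantial theorems in themselves, and one would still have to pass from the law of the position to the flux $u_\e$. Our proof uses none of these tools. It also needs no convexity, coercivity or differentiability of $H$.

\subsection{Proof of the uniqueness theorem}\label{app_unique}

This is the standard doubling of variables~\cite{CL,Ishii}. Let $f$ and $g$ be two $L$-Lipschitz solutions with the same initial value, and suppose that $f>g$ at some point $(\bar t,\bar x)$ with $\bar t<T$. Fix $\gamma>0$ such that $(f-g)(\bar t,\bar x)>\gamma/(T-\bar t)$. Write $\rho=|(t,x)-(s,y)|$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For $\delta>0$, consider
\[
f(t,x)-g(s,y)-\frac{\rho^2}{2\delta}-\frac{\gamma}{T-t}-\delta\langle x\rangle,\qquad t\in[0,T),\ s\in[0,T],\ x,y\in\RR^d .
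\]
Since $f(t,x)-g(s,y)\le2L\min(t,s)+L\rho$, this function attains its maximum, which is positive for small $\delta$. At a maximum point, comparison with the choice $(s,y)=(t,x)$ gives $\rho\le2L\delta$. Positivity then gives $\gamma/(T-t)<2L\min(t,s)+2L^2\delta$. Hence $t,s\in(0,T)$ for small $\delta$. With $p=(x-y)/\delta$, so that $|p|\le2L$, the two viscosity inequalities yield
\[
\frac{\gamma}{T^2}\le H(y,p)-H\big(x,p+\delta x/\langle x\rangle\big).
\]
The right-hand side tends to $0$ with $\delta$, a contradiction. So $f\le g$, and $f=g$ by symmetry.\qed

\subsection{Space-dependent jump rate}

This subsection is not needed for Theorem~\ref{thm_main}. For $\beta(x,a)=\mu(x)/(1+a)$, the limit is derived formally in~\cite[Section~5.3]{CGM} and its justification is left open. Our argument provides it when $\mu$ is bounded away from $0$.

Let $\Phi(y,a)=\mu(y)(1+a)^{-1-\mu(y)}$. In~\eqref{eq_K} and~\eqref{eq_S}, $\Phi$ and $\mu$ are now evaluated at the departure point $y=x-\e z$. Let $H(x,p)$ be the Hamiltonian in~\eqref{eq_HJ} for the exponent $\mu(x)$.

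\begin{prop}
Let $\mu$ be uniformly continuous with $0<\mu_0\le\mu(x)<1$. Let $\omega$ be as in Hypothesis~\ref{hyp_coef}, and assume Hypothesis~\ref{hyp_IC}. Then the conclusion of Theorem~\ref{thm_main} holds for the equation $\partial_t\psi_0+H(x,\nabla_x\psi_0)=0$.
\end{prop}

\begin{proof}
The argument of Subsection~\ref{ss_bound} gives~\eqref{eq_series} and~\eqref{eq_b0}, with $1$ in place of $\mu$. Let $\omega_\e=\e^{-d}\omega(\cdot/\e)$. The analogue of~\eqref{eq_memory} is
\[
u_\e=\omega_\e*F,\qquad F(t,y)=\frac1\e\int_{-\e}^t\Phi\Big(y,\frac{t-s}{\e}\Big)G(s,y)\dd s,
\]
where $G=u_\e$ for $s\ge0$ and $G(-\e a,y)=(1+a)^{\mu(y)}n_\e^0(y,a)$ for $0<a\le1$. By~\eqref{eq_key}, the upper bound in~\eqref{eq_bt} holds with $2$ in place of $1+\mu$. The Lipschitz bounds need a new argument, since translation invariance is lost.

The formula above shows that $u_\e$ is continuous in $t$, hence $C^1$ in $t$, and that $w=\e\partial_tu_\e$ is bounded on strips. As $\Phi(y,0)\ge\mu_0$ and $\partial_a\Phi\ge-2\Phi$, it also gives
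\[
w\ge\mu_0\,\omega_\e*u_\e-2u_\e .
\]
On the other hand, differentiating~\eqref{eq_renewal} and using $\partial_tS_\e\le0$, we get
\[
w\le\K_\e w+\omega_\e*\big[\Phi(\cdot,t/\e)\,u_\e(0,\cdot)\big]\le\K_\e w+CS_\e .
\]
The last step holds because, for $a\in[0,1]$, we have $\Phi(y,t/\e)\le4\Phi(y,a+t/\e)$ and, by~\eqref{eq_b0}, $u_\e(0,y)\le Cn_\e^0(y,a)$. Iterating and using~\eqref{eq_series}, we obtain $w\le Cu_\e$. The two bounds on $w$ imply $|\partial_t\psi_\e|\le C$ and $\omega_\e*u_\e\le Cu_\e$. The Gaussian satisfies $|\nabla\omega|\le C\,\omega*\omega$, so
\[
\e|\nabla_xu_\e|\le C\,\omega_\e*\omega_\e*F=C\,\omega_\e*u_\e\le Cu_\e ,
\]
that is, $|\nabla_x\psi_\e|\le C$.

Section~\ref{sec_visc} now applies with this constant in place of $C_L$. In~\eqref{eq_one}, $\Phi(a)$ becomes $\Phi(x_\e-\e z,a)$. This factor converges pointwise to $\Phi(x_0,a)$ and is at most $(1+a)^{-1-\mu_0}$, so both uses of Fatou's lemma remain valid. The bound on $\mathfrak B_\e$ is unchanged. Finally, the Hamiltonian in~\eqref{eq_HJ} is jointly continuous in $(\mu,p)\in[\mu_0,1]\times\RR^d$, because $\hat\Phi(h)$ is continuous in $(\mu,h)$ and strictly decreasing in $h$. Hence $H(x,p)$ satisfies the assumption of Theorem~\ref{thm_unique}.
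\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} G.~Barles and P.~E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.}, 4:271--283, 1991.

\bibitem{BGLQ} H.~Berry, P.~Gabriel, T.~Lepoutre, and N.~Quiblier. Subdiffusive fractional limit of a jump-renewal equation. arXiv:2601.08650, 2026.

\bibitem{CGM} V.~Calvez, P.~Gabriel, and \'A.~Mateos Gonz\'alez. Limiting Hamilton-Jacobi equation for the large scale asymptotics of a subdiffusion jump-renewal equation. \emph{Asymptotic Anal.}, 115:63--94, 2019. Numbering refers to arXiv:1609.06933.

\bibitem{CL} M.~G. Crandall and P.-L. Lions. Viscosity solutions of Hamilton-Jacobi equations. \emph{Trans. Amer. Math. Soc.}, 277:1--42, 1983.

\bibitem{ES} L.~C. Evans and P.~E. Souganidis. A PDE approach to geometric optics for certain semilinear parabolic equations. \emph{Indiana Univ. Math. J.}, 38:141--172, 1989.

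\bibitem{Ishii} H.~Ishii. Uniqueness of unbounded viscosity solution of Hamilton-Jacobi equations. \emph{Indiana Univ. Math. J.}, 33:721--748, 1984.

\bibitem{LMZ} R.~Lefevere, M.~Mariani, and L.~Zambotti. Large deviations for renewal processes. \emph{Stochastic Process. Appl.}, 121:2243--2271, 2011. arXiv:1009.2659.

\bibitem{MW} E.~W. Montroll and G.~H. Weiss. Random walks on lattices. II. \emph{J. Math. Phys.}, 6:167--181, 1965.

\bibitem{NPT} S.~Nordmann, B.~Perthame, and C.~Taing. Dynamics of concentration in a population model structured by age and a phenotypical trait. \emph{Acta Appl. Math.}, 155:197--225, 2018. arXiv:2004.07490.

\bibitem{PT} B.~Perthame and M.~Tang. Deriving subdiffusion equations from general renewal--jump dynamics. arXiv:2608.26740, 2026.

\bibitem{VR} M.~O. Vlad and J.~Ross. Systematic derivation of reaction-diffusion equations with distributed delays and relations to fractional reaction-diffusion equations and hyperbolic transport equations: application to the theory of Neolithic transition. \emph{Phys. Rev. E}, 66:061908, 2002.

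\bibitem{Zamparo} M.~Zamparo. Large deviation principles for renewal-reward processes. \emph{Stochastic Process. Appl.}, 156:226--245, 2023. arXiv:2111.01679.

\end{thebibliography}

\end{document}
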